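\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\VMO}{{\rm VMO}}
\newcommand{\Loneloc}{{L^1_{\rm loc}}}
\newcommand{\bOmega}{{\partial\Omega}}
\newcommand{\Omegabar}{{\overline{\Omega}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Extension and the modulus of mean oscillation]{On the extension of functions with a given modulus of mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Modulus of mean oscillation, VMO, extension, uniform domain, quasihyperbolic metric}

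\begin{abstract}
For an arbitrary domain $\Omega\subsetneq\Rn$ and arbitrary moduli $\rho,\sigma$, we give a geometric condition which is necessary and sufficient for every function with modulus of mean oscillation $O(\rho)$ on $\Omega$ to have an extension to $\Rn$ with modulus $O(\sigma)$. The extension can be chosen linear if $n=2$ or $\sigma=\rho$, but not in general when $n\geq3$. For $\sigma=\rho$ the condition reduces to a weighted Jones condition, and we determine exactly which moduli force a bounded extension domain to be uniform. These results contain the $\BMO$ extension theorem of Jones and the $\VMO$ extension theorem of Butaev and Dafni.
\end{abstract}

\maketitle

\section{Introduction}
Functions of bounded mean oscillation go back to John and Nirenberg \cite{JN}, and those of vanishing mean oscillation to Sarason \cite{Sarason}. Let $\Omega\subsetneq\Rn$, $n\geq2$, be a domain, possibly unbounded. Cubes will be closed, with sides parallel to the axes. Write $\ell(Q)$ for the sidelength of $Q$ and $f_Q=\fint_Qf$ for the mean of $f$ on $Q$. The \emph{modulus of mean oscillation} of a real function $f\in\Loneloc(\Omega)$ is
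$$\omega_\Omega(f,t):=\sup_{Q\subset\Omega,\ \ell(Q)\leq t}\osc(f,Q),\qquad \osc(f,Q):=\fint_Q|f-f_Q|.$$
We have $f\in\BMO(\Omega)$ if this is bounded in $t$, and $f\in\VMO(\Omega)$ if it tends to $0$ with $t$. The same notation is used on $\Rn$.

Jones \cite{Jones} characterized the domains from which all $\BMO$ functions extend, and Gehring and Osgood \cite{GO} identified them as the uniform domains. Butaev and Dafni \cite[Theorem 1]{BD0} proved that a bounded uniform domain admits a linear extension from $\VMO(\Omega)$ to $\VMO(\Rn)$ which is bounded in the $\BMO$ norm. Conversely, they showed that a bounded linear extension from $\VMO(\Omega)$ to $\BMO(\Rn)$ forces uniformity. In \cite{BD1} they allowed unbounded domains and extended $\BMO$, $\VMO$ and Lipschitz functions by one operator. Nonhomogeneous versions are in \cite{BD2,BD3}.

The last section of \cite{BD0} points out that the operator constructed there controls the supremum of the modulus of mean oscillation but not its decay. Moreover, for a domain which is not uniform, the theorem says nothing about how much decay would make an extension possible. Both matters can be phrased in terms of the spaces of Spanne \cite{Spanne}. Call $\rho:(0,\infty)\to(0,\infty)$ a \emph{modulus} if $\rho(t)$ is nondecreasing and $\rho(t)/t$ is nonincreasing, and let $\BMO_\rho(\Omega)$ consist of the functions with
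$$\|f\|_{\rho,\Omega}:=\sup_{t>0}\ \omega_\Omega(f,t)/\rho(t)<\infty .$$
Constant moduli are allowed, and by Lemma~\ref{lem-modulus} below the monotonicity assumptions lose no generality. We ask for which triples $(\Omega,\rho,\sigma)$ every function in $\BMO_\rho(\Omega)$ extends to $\BMO_\sigma(\Rn)$, and whether it then does so linearly.

For $\rho=\sigma=t^\alpha$ this is a question about locally H\"older functions, answered by Gehring and Martio \cite{GM}. Lappalainen \cite{Lappalainen} studied more general pointwise moduli of continuity. An extension theorem for $\BMO_\rho$ on bounded Lipschitz domains is in Vasin \cite{Vasin}, and $\BMO$ on domains with cusps was studied by Labutin \cite{Labutin}. A related problem is to recognize the restriction of an individual function to a measurable set. It was solved by Wolff for $\BMO$ and by Holden for $\VMO$ (see \cite{Holden}), and Holden's thesis \cite{HoldenThesis} also considers it for $\BMO_\rho$.

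Our answer involves two geometric quantities. Put $\delta(x)=\dist(x,\bOmega)$ for $x\in\Rn$, and $r_\Omega=\sup_\Omega\delta$. The first quantity is the weighted quasihyperbolic distance
$$k_\rho(x,y):=\inf_\gamma\int_\gamma\frac{\rho(\delta)}{\delta}\,ds,$$
where $\gamma$ runs over the rectifiable curves joining $x$ to $y$ in $\Omega$. For sets, $k_\rho(A,B)$ is the infimum over $x\in A$, $y\in B$.

The second quantity measures how small an open set $A$ is in a cube $Q$. Write $\sigma_Q=\sigma(\ell(Q))$. Let $c^0_Q(A)=1$ if $Q\subset A$ and $c^0_Q(A)=0$ otherwise, and set
$$c^{m+1}_Q(A)=2^{-n}\sum_{Q'}c^m_{Q'}(A)^{\sigma_{Q'}/\sigma_Q},$$
the sum being over the $2^n$ children of $Q$ obtained by bisecting its sides. These numbers increase to a limit $c_Q(A)\in[0,1]$, and the \emph{depth} of $A$ in $Q$ is
$$D_Q(A):=\sigma_Q\log\frac1{c_Q(A)}\in[0,\infty].$$
If $\sigma\equiv1$, then $D_Q(A)=\log(|Q|/|A\cap Q|)$. If $A$ is the interior of a descendant $S$ of $Q$, then $D_Q(A)\approx\int_{\ell(S)}^{\ell(Q)}\sigma(t)\,dt/t$. Thus \eqref{eqn-sets} below is a Jones condition in which pairs of Whitney cubes are replaced by pairs of sets.

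\begin{theorem}\label{thm1}
Let $\Omega\subsetneq\Rn$ be a domain and let $\rho,\sigma$ be moduli.

{\rm (i)} The following are equivalent.
\begin{itemize}
\item[(a)] Every $f\in\BMO_\rho(\Omega)$ has an extension $F\in\BMO_\sigma(\Rn)$.
\item[(b)] Every $f\in\BMO_\rho(\Omega)\cap\VMO(\Omega)$ has such an extension.
\item[(c)] There is $\kappa$ such that $\rho(t)\leq\kappa\sigma(t)$ for $0<t<r_\Omega$, and
\begin{equation}\label{eqn-sets}
k_\rho(A,B)\leq\kappa\big(\sigma_Q+D_Q(A)+D_Q(B)\big)
\end{equation}
for all cubes $Q\subset\Rn$ and all nonempty open sets $A,B\subset\Omega$.
\end{itemize}
The best constant $M$ for which one can always achieve $\|F\|_{\sigma,\Rn}\leq M\|f\|_{\rho,\Omega}$ is comparable to the least $\kappa$, with constants depending only on $n$.

{\rm (ii)} If these conditions hold, and $n=2$ or $\sigma=\rho$, then there is a bounded linear extension operator from $\BMO_\rho(\Omega)$ to $\BMO_\sigma(\Rn)$.

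{\rm (iii)} For each $n\geq3$ there is a bounded domain for which the conditions hold with $\rho(t)=t$ and $\sigma\equiv1$, but no bounded linear extension operator exists.
\end{theorem}

When no loss in the modulus is allowed, it is enough to test pairs of points, and one operator serves for all moduli.

\begin{theorem}\label{thm2}
For every domain $\Omega\subsetneq\Rn$ there is a linear extension operator $T$, depending only on $\Omega$, with the following properties.

{\rm (i)} Let $\rho$ be a modulus. The conditions of Theorem~\ref{thm1} hold with $\sigma=\rho$ if and only if, for some $\kappa$ and all $x,y\in\Omega$,
\begin{equation}\label{eqn-points}
k_\rho(x,y)\leq\kappa\int_m^{m+|x-y|}\frac{\rho(t)}t\,dt,\qquad m=\min(\delta(x),\delta(y)).
\end{equation}
In that case $\|Tf\|_{\rho,\Rn}\leq C(n,\kappa)\|f\|_{\rho,\Omega}$.

{\rm (ii)} If $\Omega$ is uniform, then $\omega_\Rn(Tf,t)\leq C\omega_\Omega(f,t)$ whenever the right-hand side is finite. The constant depends only on $n$ and the uniformity constant.
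\end{theorem}

For $\rho\equiv1$, condition \eqref{eqn-points} is equivalent to uniformity. We therefore recover Jones' theorem and both parts of \cite[Theorem 1]{BD0}, with no linearity or boundedness assumed in the converse. Theorem~\ref{thm2}(ii) is the statement closest to earlier work: it is a quantitative form of the simultaneous extension in \cite{BD1}.

The converse in \cite{BD0} remains true for classes much smaller than $\VMO$, provided the extension stays in the class. We can say exactly which ones.

\begin{theorem}\label{thm3}
For a modulus $\rho$ the following are equivalent.
\begin{itemize}
\item[(a)] Every bounded domain $\Omega\subset\Rn$ from which all functions in $\BMO_\rho(\Omega)$ extend to $\BMO_\rho(\Rn)$ is uniform.
\item[(b)] For each $\lambda>1$ there is $\Lambda>1$ such that every interval $[t/\Lambda,t]$, $0<t\leq1$, contains a point $s$ with $\rho(s)\leq2\rho(s/\lambda)$.
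\end{itemize}
\end{theorem}

Condition (b) holds whenever $\rho(2t)/\rho(t)\to1$ as $t\to0$. An example is $\rho(t)=(\log\frac1t)^{-a}$ near $0$, although for $a>1$ all the functions involved are continuous.

The main step is an extension theorem for Banach space valued functions. As in the constructions of Garnett and Jones \cite{GJ} and Uchiyama \cite{Uchiyama}, the extension is obtained by successive corrections at decreasing scales, controlled by a Carleson condition. Linearity in the plane rests on a covering theorem of J{\o}rgensen and Lang \cite{JL}, and its failure in higher dimensions on concentration of measure. Section~\ref{sec-notation} collects preliminaries. Section~\ref{sec-proof} deduces the theorems from three propositions, which are proved in Sections~\ref{sec-prop1}--\ref{sec-prop3}.

\section{Notation and definitions}\label{sec-notation}
The letters $C,c$ denote positive constants which may vary and, unless we say otherwise, depend only on $n$. We write $aQ$ for the cube concentric with $Q$ of sidelength $a\ell(Q)$, and we put
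$$L(t):=\rho(t)/t.$$
Every modulus is continuous and satisfies $\rho(at)\leq a\rho(t)$ for $a\geq1$.

\subsection{The domain}
The domain $\Omega$ is \emph{uniform}, with constant $a\geq1$, if any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $a|x-y|$ along which $\delta\geq s/a$, where $s$ is the arclength to the nearer endpoint. By \cite{GO}, this is equivalent to Jones' condition, and to the existence of a constant $C_\Omega$ with
\begin{equation}\label{eqn-GO}
k_1(x,y)\leq C_\Omega\log\Big(2+\frac{|x-y|}{\min(\delta(x),\delta(y))}\Big).
\end{equation}
Here $k_1$ is the usual quasihyperbolic metric, whose closed balls are compact. We call $\int_\gamma L(\delta)\,ds$ the \emph{weighted length} of $\gamma$.

We use Whitney decompositions of $\Omega$ and of $\Rn\setminus\Omegabar$ as in \cite[Chapter VI]{Stein}. The cubes $S$ satisfy $\diam S\leq\dist(S,\bOmega)\leq4\diam S$. The associated smooth partition of unity satisfies $|\nabla\varphi_S|\leq C/\ell(S)$, and $\varphi_S$ vanishes on the Whitney cubes which do not touch $S$.

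For $z\in\bOmega$ and $r>0$, fix a point $p(z,r)$ at which $\delta$ attains its maximum on $\Omega\cap\overline{B(z,r)}$, and let $h(z,r)\in(0,r]$ be this maximum.

\subsection{The modulus of mean oscillation}
\begin{lem}\label{lem-modulus}
If $f$ is not constant and $\omega_\Omega(f,t)<\infty$ for some $t$, then there is a modulus $\rho$ with $\omega_\Omega(f,\cdot)\leq\rho\leq C\omega_\Omega(f,\cdot)$.
\end{lem}

\begin{proof}
Let $Q\subset\Omega$ and $s<\ell(Q)\leq t$. Divide $Q$ into $N^n$ equal cubes, $N=\lceil2\ell(Q)/s\rceil$. Two of them with a common face lie in a subcube of $Q$ of twice their sidelength, so the means of $f$ on them differ by at most $C\omega_\Omega(f,s)$. Any two are linked by at most $nN$ such steps. Hence $\omega_\Omega(f,t)\leq C(t/s)\omega_\Omega(f,s)$, and we may take $\rho(t)=\sup_{r>0}\min(1,t/r)\,\omega_\Omega(f,r)$.
\end{proof}

By repeatedly doubling the smaller cube one also obtains the standard estimate
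\begin{equation}\label{eqn-doubling}
|F_{Q'}-F_Q|\leq C\|F\|_{\rho,\Rn}\Big(\rho(\ell(Q))+\int_{\ell(Q')}^{\ell(Q)}L(t)\,dt\Big),\qquad Q'\subset Q.
\end{equation}

\subsection{Properties of $\BMO_\rho$ functions}
The next lemma reduces the extension problem to functions which are Lipschitz for $k_\rho$.

\begin{lem}\label{lem-split}
{\rm (i)} If $g$ is $1$-Lipschitz for $k_\rho$, then $\|g\|_{\rho,\Omega}\leq C$.

{\rm (ii)} Let $\tilde f=\sum_Sf_S\varphi_S$, summed over the Whitney cubes of $\Omega$. Let $f^\circ=f-\tilde f$ on $\Omega$ and $f^\circ=0$ elsewhere. If $\|f\|_{\rho,\Omega}\leq1$, then $|\nabla\tilde f|\leq CL(\delta)$, so $\tilde f$ is $C$-Lipschitz for $k_\rho$, and
$$\osc(f^\circ,Q)\leq C\rho(\min(\ell(Q),r_\Omega))\quad\text{for all cubes }Q\subset\Rn.$$
\end{lem}

\begin{proof}
(i) On a cube $Q\subset\Omega$ we have $L(\delta)\leq\rho(\ell(Q))/\dist(\cdot,\partial Q)$. Integrating along the segment from the center $x_Q$ to $x$ gives
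$$|g(x)-g(x_Q)|\leq C\rho(\ell(Q))\log\frac{\ell(Q)}{\dist(x,\partial Q)},$$
and the mean of the logarithm over $Q$ depends only on $n$.

(ii) If $S,S'$ touch, comparison with a cube of sidelength $\ell(S)/4$ centered at a common point gives $|f_S-f_{S'}|\leq C\rho(\ell(S))$. This yields the gradient bound, and also $\fint_S|f^\circ|\leq C\rho(\ell(S))$. Suppose $\delta\geq2\diam Q$ at some point of $Q\cap\Omega$. Then $Q\subset\Omega$ and $\delta\geq\ell(Q)$ on $Q$, so $\ell(Q)\leq r_\Omega$ and both $f$ and $\tilde f$ have mean oscillation at most $C\rho(\ell(Q))$ on $Q$. Otherwise every Whitney cube of $\Omega$ meeting $Q$ has diameter at most $\min(2\diam Q,r_\Omega)$. These cubes lie in $CQ$, and summing over them bounds $\fint_Q|f^\circ|$ as required.
\end{proof}

\begin{lem}\label{lem-uniform}
Assume condition {\rm(b)} of Theorem~\ref{thm1}. There is $M$ such that, for every $g$ which is $1$-Lipschitz for $k_\rho$ and every compact $K\subset\Omega$, some $F$ with $\|F\|_{\sigma,\Rn}\leq M$ equals $g$ on $K$.
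\end{lem}

\begin{proof}
Modulo constants, $X=\BMO_\rho(\Omega)\cap\VMO(\Omega)$ is a Banach space under $\|\cdot\|_{\rho,\Omega}$. So is the space of all $F\in\BMO_\sigma(\Rn)$ with $F|_\Omega\in X$, under the sum of the two norms. Restriction maps the second space onto $X$. By the open mapping theorem, each $f\in X$ has an extension whose norm is at most a fixed multiple of $\|f\|_{\rho,\Omega}$.

If $\rho(0+)=0$, then $g\in X$ by Lemma~\ref{lem-split}(i). If $\rho(0+)>0$, then closed $k_\rho$-balls are compact. Fix $x_0\in\Omega$ and truncate $g$ from above and below by $\pm(R-k_\rho(\cdot,x_0))_+$. The result is $1$-Lipschitz and compactly supported, hence in $X$, and it equals $g$ on $K$ for large $R$.
\end{proof}

\subsection{Iterated exponential means}
We need a version of the depth for functions. For a finite list of numbers $a_i\in[-\infty,\infty)$, let $\mathcal M_\tau(a_i)$ be $\tau$ times the logarithm of the average of the $e^{a_i/\tau}$. By H\"older's inequality it is nonincreasing in $\tau>0$. For $w:\Rn\to[-\infty,\infty)$ lower semicontinuous and bounded above, put
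$$V^0_Q(w)=\inf_Qw,\qquad V^{m+1}_Q(w)=\mathcal M_{\sigma_Q}\big(V^m_{Q'}(w)\big),$$
where $Q'$ runs over the children of $Q$. This sequence increases to a limit $V_Q(w)\geq\inf_Qw$, and $V_Q(w)=\mathcal M_{\sigma_Q}(V_{Q'}(w))$. The functional $V_Q$ is monotone and commutes with the addition of constants, and
$$D_Q(A)=-V_Q(\log\one_A).$$
In particular, enlarging $\sigma$ does not decrease $D_Q(A)$. Since cubes are compact, $D_Q(A_i)\to D_Q(A)$ when open sets $A_i$ increase to $A$.

\begin{lem}\label{lem-V}
{\rm (i)} If the cubes $R_i$ are nonoverlapping descendants of $Q$, then
$$\sum_i|R_i|e^{V_{R_i}(w)/\sigma_Q}\leq|Q|e^{V_Q(w)/\sigma_Q}.$$

{\rm (ii)} We have $e^{V_Q(\max(w,w'))/\sigma_Q}\leq e^{V_Q(w)/\sigma_Q}+e^{V_Q(w')/\sigma_Q}$. In particular, $c_Q$ is subadditive on open sets.

{\rm (iii)} There is $c_0=c_0(n)>0$ such that if $\|F\|_{\sigma,\Rn}\leq c_0$ and $w\leq F$ a.e., then $V_Q(w)\leq F_Q+2\sigma_Q$.
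\end{lem}

\begin{proof}
(i) For $R=Q$ or a descendant of $Q$, with children $R'$, we have $V_R(w)\geq\mathcal M_{\sigma_Q}(V_{R'}(w))$. Iterating proves the claim for finite families, hence for all.

(ii) Let $s_R=\sigma_R\log(e^{V_R(w)/\sigma_R}+e^{V_R(w')/\sigma_R})$. The inequality $(a+b)^q\leq a^q+b^q$, with $q=\sigma_{R'}/\sigma_R\leq1$, gives $s_R\geq\mathcal M_{\sigma_R}(s_{R'})\geq\min s_{R'}$. If $\max(w,w')>t$ on $R$, then by compactness each sufficiently small descendant of $R$ lies in $\{w>t\}$ or in $\{w'>t\}$, and so $s_R\geq t$. Thus $s_R\geq V^m_R(\max(w,w'))$ for $m=0$, and by induction for all $m$.

(iii) By the John--Nirenberg inequality we can choose $c_0$ so that $\fint_Qe^{2|F-F_Q|/\sigma_Q}\leq2$ for all $Q$. We prove $V^m_Q(w)\leq F_Q+2\sigma_Q$ for all $Q$ by induction on $m$, the case $m=0$ being clear. Let $\tau=\sigma_Q/2$, and let $i\geq1$ be the first integer for which $i=m$ or $\sigma(2^{-i}\ell(Q))\leq\tau$. In either case the descendants $R$ of generation $i$ satisfy $V^{m-i}_R(w)\leq F_R+\sigma_Q$. The parameters of the first $i$ means exceed $\tau$, so Jensen's inequality gives
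$$V^m_Q(w)\leq\mathcal M_\tau(F_R)+\sigma_Q\leq\tau\log\fint_Qe^{F/\tau}+\sigma_Q\leq F_Q+2\sigma_Q.\qedhere$$
\end{proof}

\section{Proof of the theorems}\label{sec-proof}

\subsection{Key propositions}
The first proposition extends a vector-valued function which, on each cube, is concentrated near some center.

\begin{prop}\label{prop1}
Assume $\sigma(0+)>0$. Let $E\subset\Rn$ be nonempty, bounded and open, let $Y$ be a Banach space, and let $u:E\to Y$ be bounded and continuous. Suppose that $K>0$ and that for every cube $Q$ there is $y_Q\in Y$ with
\begin{equation}\label{eqn-center}
D_Q\big(\{x\in E:\|u(x)-y_Q\|>K(s+\sigma_Q)\}\big)\geq s\quad\text{for all }s\geq0.
\end{equation}
Then $u$ has a locally Bochner integrable extension $U:\Rn\to Y$ such that $\fint_Q\|U-U_Q\|\leq CK\sigma_Q$ for every cube $Q$.
\end{prop}

The second provides the centers.

\begin{prop}\label{prop2}
Assume \eqref{eqn-sets}. Let $E$ be an open set with compact closure in $\Omega$, and let $u:\Omega\to Y$ be $1$-Lipschitz for $k_\rho$. If $Y=\R$, or if $n=2$, then for every $Q$ there is $y_Q$ satisfying \eqref{eqn-center} with $K=C\kappa$.
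\end{prop}

The third takes the place of two properties of uniform domains, the corkscrew condition and the porosity of the boundary. Put
$$\Psi(x,r):=\rho(r)+\int_{\min(\delta(x),r)}^rL(t)\,dt,\qquad x\in\Rn,\ r>0.$$

\begin{prop}\label{prop3}
Assume \eqref{eqn-points}. There is $C=C(n,\kappa)$ such that:

{\rm (i)} for $z\in\bOmega$ and $0<r\leq\diam\Omega$,
$$L(h(z,r))\leq CL(r)\quad\text{and}\quad\int_{h(z,r)}^rL(t)\,dt\leq C\rho(r);$$

{\rm (ii)} for every cube $Q\subset\Rn$, $\ \fint_Q\Psi(x,\ell(Q))\,dx\leq C\rho(\ell(Q))$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm1} part (i)}
Clearly (a) implies (b). Assume (b), and let $M$ be as in Lemma~\ref{lem-uniform}. Given $t<r_\Omega$, choose $x_0\in\Omega$ with $\delta(x_0)=t$. On $\overline{B(x_0,t/2)}$,
$$\tfrac23L(t)|x-x_0|\leq k_\rho(x,x_0)\leq2L(t)|x-x_0|.$$
So $k_\rho(\cdot,x_0)$ has mean oscillation at least $c\rho(t)$ on the cube of sidelength $t/\sqrt n$ centered at $x_0$. Hence $\rho(t)\leq CM\sigma(t)$.

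By exhaustion, it suffices to prove \eqref{eqn-sets} for $A,B$ with compact closure in $\Omega$. Put $\lambda=c_0/M$ and choose $F$ with $\|F\|_{\sigma,\Rn}\leq c_0$ which equals $\lambda k_\rho(\cdot,A)$ on $A\cup B$. Then $\lambda k_\rho(A,B)+\log\one_B\leq F$ and $\log\one_A\leq-F$. By Lemma~\ref{lem-V}(iii),
$$\lambda k_\rho(A,B)-D_Q(B)\leq F_Q+2\sigma_Q,\qquad-D_Q(A)\leq-F_Q+2\sigma_Q.$$
Adding these proves (c) with $\kappa\leq CM$.

Now assume (c). By Lemma~\ref{lem-split}(ii), $\|f^\circ\|_{\sigma,\Rn}\leq C\kappa\|f\|_{\rho,\Omega}$. It remains to extend a function $g$ which is $1$-Lipschitz for $k_\rho$. Let $E_i$ be nonempty open sets with compact closure in $\Omega$ which increase to $\Omega$. Condition \eqref{eqn-sets} remains valid for the modulus $\sigma+1/i$. Propositions~\ref{prop1} and \ref{prop2}, with $Y=\R$, give functions $F_i$ such that
\begin{equation}\label{eqn-Fi}
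F_i=g\ \text{ on }E_i,\qquad\osc(F_i,Q)\leq C\kappa(\sigma_Q+1/i)\ \text{ for all }Q.
\end{equation}
The $F_i$ agree on $E_1$, so by the John--Nirenberg inequality they are bounded in $L^2(Q)$ for each $Q$. Let $F$ be their weak limit, in every $L^2(Q)$, along a fixed free ultrafilter. Then $F=g$ on $\Omega$. Since $\osc(\cdot,Q)$ is weakly lower semicontinuous, $\|F\|_{\sigma,\Rn}\leq C\kappa$. This proves (a). Together with Lemma~\ref{lem-split}(i), the two implications also give the comparison of constants.\qed

\subsection{Proof of Theorem~\ref{thm1} part (ii)}
The case $\sigma=\rho$ is contained in Theorem~\ref{thm2}, proved below. Let $n=2$ and fix $x_0\in\Omega$. Let $Y$ be the dual of the space of $k_\rho$-Lipschitz functions vanishing at $x_0$, and let $u(x)\in Y$ be evaluation at $x$. The map $u$ is $1$-Lipschitz. Propositions~\ref{prop1} and \ref{prop2}, applied to $E_i$ and $\sigma+1/i$, give extensions $U_i$ of $u|_{E_i}$. The functions
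$$F_i(x)=g(x_0)+\langle U_i(x),\,g-g(x_0)\rangle$$
depend linearly on $g$, and satisfy \eqref{eqn-Fi} when $g$ is $1$-Lipschitz. The ultrafilter limit and the maps $f\mapsto\tilde f$, $f\mapsto f^\circ$ are also linear.\qed

\subsection{Proof of Theorem~\ref{thm1} part (iii)}
Here $k=k_\rho$ is the inner length metric of $\Omega$. We use the following consequence of the bounded differences inequality \cite{McDiarmid}: two subsets of $\{0,1\}^q$, each of relative size at least $\beta$, are within Hamming distance $\sqrt{2q\log(1/\beta)}$ of each other.

We also use the Gray code. If $0\leq i<2^m$ has binary digits $i_0,\dots,i_{m-1}$, starting from the least significant, and $i_m=0$, put
$$r_a(i)=(-1)^{i_a+i_{a+1}},\quad 0\leq a<m,\qquad\Delta(i,j)=\#\{a:r_a(i)\neq r_a(j)\}.$$
On a dyadic block of $2^q$ consecutive integers, $(r_a)_{a<q}$ is a bijection onto $\{\pm1\}^q$ and $(r_a)_{a\geq q}$ is constant. For adjacent blocks these constant vectors differ in one coordinate.

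\smallskip\noindent\emph{The domain.}
Let $\Omega_0=(0,1)^{n-1}\times(-1,0)$. For $N\geq2$ let $Q_N$ be the cube with center $(2^{-N},\frac12,\dots,\frac12,2^{-N})$ and sidelength $\epsilon=2^{-N}e^{-N^2}/(100n)$. Put $m=N^4$ and $b=2^{-m}\epsilon$. Identifying $Q_N$ with $[0,\epsilon]^n$, consider the slabs
$$H_i=\big(ib,(i+e^{-N})b\big)\times(0,\epsilon)^{n-1},\qquad0\leq i<2^m.$$
Join each pair $H_i,H_j$ by a smooth simple arc in the interior of $2Q_N$, of length
$$d_{ij}=N+N^{-2}\Delta(i,j),$$
and join $H_0$ to $\Omega_0$ by a vertical segment. Since $n\geq3$, these arcs can be taken pairwise disjoint, meeting the closed slabs only at their endpoints, near which they are straight and perpendicular to the interior of a face.

Thicken the arcs to disjoint tubes of small radius, with their end discs included. The slabs and tubes form the $N$th \emph{block}. By compactness there is $\eta=\eta_N>0$, independent of the radius once it is small, such that points of the block at Euclidean distance at most $\eta$ have inner distance at most $1$. Choose the radius so small that the tubes have total volume at most $e^{-N^2}(\eta/\sqrt n)^n$, those between slabs stay in $2Q_N$, and the arclength coordinate on each tube has gradient at most $2$.

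Let $\Omega$ be the union of $\Omega_0$ and all the blocks. Points of the $N$th block are within inner distance $CN^2$ of $\Omega_0$. Points of $\Omega$ outside $\bigcup2Q_N$ are within inner distance $C$ of $\Omega_0$.

\smallskip\noindent\emph{Every function extends.}
As $\Omega$ is bounded, only \eqref{eqn-sets} needs to be checked. Let $A,B\subset Q\cap\Omega$ have measure at least $\alpha|Q|>0$, and put $\lambda=1+\log(1/\alpha)$. We must show that $k(A,B)\leq C\lambda$.

Suppose first that $\ell(Q)>2^{-N-2}$ whenever $Q$ meets $2Q_N$. For such $N$ we have $|2Q_N|\leq e^{-N^2}|Q|$. Since $\sum_{N^2>\lambda}e^{-N^2}<\alpha$, both $A$ and $B$ contain points outside $\bigcup_{N^2>\lambda}2Q_N$. These points are within $C\lambda$ of $\Omega_0$, and the claim follows.

Otherwise $Q\cap\Omega$ lies in one block, say the $N$th. We may assume that $\diam Q>\eta$ and $N^2>\lambda$, the other cases being immediate. The tubes then have volume at most $\alpha|Q|/2$, so $A$ and $B$ each have measure at least $\alpha|Q|/2$ in the slabs. Let $Q$ meet $\nu$ slabs, which are necessarily consecutive. If $\nu=1$ we are done. If $\nu\geq2$, then $\ell(Q)\geq\nu b/4$, so each slab occupies at most $4e^{-N}|Q|/\nu$ of $Q$. Hence $A$ and $B$ each meet at least $\alpha e^N\nu/8$ slabs. In particular, $N\leq\log(8/\alpha)\leq3\lambda$.

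Choose $q\leq m$ with $\nu\leq2^q<2\nu$. The $\nu$ indices lie in at most two adjacent dyadic blocks of length $2^q$. Under $(r_a)_{a<q}$, the indices of the slabs met by $A$ have an image of relative size at least $\alpha/32$, and the same holds for $B$. So $A$ meets some $H_i$ and $B$ some $H_j$ with
$$\Delta(i,j)\leq1+\sqrt{2m\log(32/\alpha)}\leq CN^2\lambda.$$
Therefore $k(A,B)\leq C+N+N^{-2}\Delta(i,j)\leq C\lambda$.

\smallskip\noindent\emph{There is no linear operator.}
Suppose $\mathcal E$ is a linear extension operator of norm $M<\infty$, and fix $N$. Let $f_a=r_a(i)-r_a(0)$ on $H_i$. Interpolate affinely in arclength on the tubes between these slabs, and let $f_a=0$ on the rest of $\Omega$. The choice of $d_{ij}$ gives $|\nabla f_a|\leq4/N$, and $|\nabla\sum_a\pm f_a|\leq4N^2$ for all choices of signs. The functions $F_a=\mathcal Ef_a+r_a(0)$ therefore equal $r_a(i)$ on $H_i$ and satisfy
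$$\|F_a\|_{1,\Rn}\leq CM/N,\qquad\Big\|\sum_a\pm F_a\Big\|_{1,\Rn}\leq CMN^2.$$
Divide $Q_N$ into cubes $R$ of sidelength $b$. In each $R$, one slab $H_{i(R)}$ has relative measure $e^{-N}$. The John--Nirenberg inequality, applied to $\sum\pm F_a$ with signs chosen for this $R$, gives
$$\sum_{a<m}\big|(F_a)_R-r_a(i(R))\big|\leq CMN^3.$$
Now average over $R$. Each $r_a$ takes the values $\pm1$ equally often, so the average of $|r_a(i(R))-(F_a)_{Q_N}|$ is at least $1$. The average of $|(F_a)_R-(F_a)_{Q_N}|$ is at most $CM/N$. Thus $N^4(1-CM/N)\leq CMN^3$, which is false for large $N$.\qed

\subsection{Proof of Theorem~\ref{thm2}}
\noindent\emph{Necessity of \eqref{eqn-points}.}
If $|x-y|\leq m/2$, the segment from $x$ to $y$ gives \eqref{eqn-points} with an absolute constant. Otherwise let $Q_x,Q_y$ be the cubes of sidelength $m/\sqrt n$ centered at $x,y$. On each of them, $g=k_\rho(\cdot,x)$ differs from its value at the center by at most $\rho(m)$. Apply Lemma~\ref{lem-uniform} with $K=Q_x\cup Q_y$, and then \eqref{eqn-doubling} with a cube of sidelength $C|x-y|$ containing $K$. Since $L$ is nonincreasing and $|x-y|>m/2$, we obtain
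$$k_\rho(x,y)\leq2\rho(m)+|F_{Q_x}-F_{Q_y}|\leq C(1+M)\int_m^{m+|x-y|}L(t)\,dt.$$

\smallskip\noindent\emph{The operator.}
Let $d=\diam\Omega\leq\infty$. For each Whitney cube $S$ of $\Rn\setminus\Omegabar$, take a nearest point $z_S\in\bOmega$ and put $r_S=\min(\ell(S),d)$ and $x_S=p(z_S,r_S)$. Define $Tf=f^\circ+F$, where
$$F=\tilde f\ \text{ on }\Omega,\qquad F=\sum_S\tilde f(x_S)\varphi_S\ \text{ on }\Rn\setminus\Omegabar,\qquad F(z)=\lim_{\Omega\ni x\to z}\tilde f(x)\ \text{ on }\bOmega.$$
The operator is defined on the vector space of those $f$ for which a finite limit exists at almost every point of $\bOmega$. If $|\bOmega|=0$ this is no restriction, and we disregard $\bOmega$ below.

Assume \eqref{eqn-points} and $\|f\|_{\rho,\Omega}\leq1$. Constants may now depend on $\kappa$. If $|\bOmega|>0$, then Proposition~\ref{prop3}(ii) shows that $\int_0^1L<\infty$. In that case $\tilde f$ is uniformly continuous by \eqref{eqn-points}, so $Tf$ is defined.

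Put $x^*=x$ if $x\in\Omegabar$. Otherwise put $x^*=x_S$, for any Whitney cube $S$ containing $x$. We claim that if $\delta(x)$, $\delta(y)$ and $|x-y|$ are at most $2\sqrt n\,r$, then
\begin{equation}\label{eqn-star}
|F(x^*)-F(y^*)|\leq C\big(\Psi(x,r)+\Psi(y,r)\big).
\end{equation}
Indeed, suppose $\delta(x^*)\leq\delta(y^*)$. Both $\delta(x^*)$ and $|x^*-y^*|$ are at most $C\min(r,d)$. By \eqref{eqn-points}, and continuity at boundary points, the left-hand side is at most $C\int_{\delta(x^*)}^{C\min(r,d)}L$. This proves the claim if $x^*=x$. If $x^*=x_S$, the integral up to $r_S$ is at most $C\rho(r)$ by Proposition~\ref{prop3}(i). The rest is at most $C\Psi(x,r)$ when $r_S=\ell(S)\approx\delta(x)$, and at most $C\rho(r)$ when $r_S=d$.

Taking $x=y\in S\cap S'$ and $r=\delta(x)$ in \eqref{eqn-star}, we get $|\tilde f(x_S)-\tilde f(x_{S'})|\leq C\rho(\ell(S))$ for touching cubes. Hence $|\nabla F|\leq CL(\delta)$ and $|F(x)-F(x^*)|\leq C\rho(\delta(x))$ off $\bOmega$. If $\dist(Q,\bOmega)\geq\ell(Q)$, the gradient bound gives $\osc(F,Q)\leq C\rho(\ell(Q))$. For any other cube the same bound follows by averaging \eqref{eqn-star}, with $r=\ell(Q)$, over $x,y\in Q$ and using Proposition~\ref{prop3}(ii). Together with Lemma~\ref{lem-split}(ii), this proves part (i).

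\smallskip\noindent\emph{Uniform domains.}
On a curve as in the definition of uniformity we have $\delta\geq\max(s/a,m-s)\geq(m+s)/(2a+1)$. Its weighted length is therefore at most
$$2(2a+1)\int_0^{a|x-y|}L(m+s)\,ds\leq2a(2a+1)\int_m^{m+|x-y|}L(t)\,dt.$$
So \eqref{eqn-points} holds for all moduli with the same $\kappa$. Part (ii) follows by applying part (i) to the modulus of Lemma~\ref{lem-modulus}, and noting that $T$ preserves constants.\qed

\subsection{Proof of Theorem~\ref{thm3}}
Assume (b), and let $\Omega$ be a bounded domain satisfying \eqref{eqn-points}. Constants may depend on $\Omega$ and $\rho$. After enlarging $\Lambda$, condition (b) holds for all $t\leq d=\diam\Omega$.

Let $z\in\bOmega$ and $r\leq d$, and choose $s\in[r/\Lambda,r]$ as in (b). By Proposition~\ref{prop3}(i), $L(h(z,s))\leq C\lambda^{-1}L(s/\lambda)$ with $C$ independent of $\lambda$. For a fixed large $\lambda$ this forces $h(z,s)>s/\lambda$. Hence
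\begin{equation}\label{eqn-cork}
h(z,r)\geq cr,\qquad 0<r\leq d.
\end{equation}

Next let $x,y\in\Omega$, let $m$ be as in \eqref{eqn-points}, and let $\lambda\geq\max(2,4\kappa)$. By (b) with $\lambda^2$ in place of $\lambda$, there is $v\in[c_\lambda m,m)$ such that $\rho(\lambda v)\leq2\rho(v/\lambda)$. Join $x$ to $y$ by a curve $\gamma$ of weighted length at most $k_\rho(x,y)+\rho(v)$. Every subarc of $\gamma$ is then also minimizing up to $\rho(v)$.

Suppose that $\delta<v/\lambda$ at some point of $\gamma$. This point lies on a subarc on which $\delta\leq v$, with equality at the endpoints. Write its weighted length as $W\rho(v)$. Its endpoints are at distance at most $Wv$, and $L(t)\leq2\rho(v)(1/t+1/(\lambda v))$ for $t\geq v$. So \eqref{eqn-points} gives
$$W\leq1+2\kappa\log(1+W)+W/2,$$
and $W$ is bounded in terms of $\kappa$ alone. But $W\rho(v)\geq\int_{v/\lambda}^vL\geq\frac12\rho(v)\log\lambda$, which is a contradiction for a fixed large $\lambda$. Thus $\delta\geq cm$ and $\rho(\delta)\geq c\rho(m)$ on $\gamma$. Since $k_\rho(x,y)\leq\kappa L(m)|x-y|$, it follows that
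\begin{equation}\label{eqn-chain}
k_1(x,y)\leq C(1+|x-y|/m).
\end{equation}

Let $r=\max(|x-y|,\delta(x),\delta(y))$, and let $z,z'\in\bOmega$ be nearest to $x,y$. Pass from $x$ to $p(z,r)$ through the points $p(z,2^{-i}r)$ with $i\geq0$ and $2^{-i}r\geq\delta(x)$. Then pass to $p(z',r)$, and descend to $y$ in the same way. By \eqref{eqn-cork} and \eqref{eqn-chain}, each step has bounded $k_1$-length. There are at most $C\log(2+|x-y|/m)$ steps, so \eqref{eqn-GO} holds and $\Omega$ is uniform.

Now suppose that (b) fails for some $\lambda$. For each $i$ there is an interval $[t/i^2,t]$, $t\leq1$, on which $\rho(s)>2\rho(s/\lambda)$. Put $[s_i,t_i]=[t/i^2,t/i]$, and pass to a subsequence with $t_1\leq1/2$ and $t_{i+1}\leq t_i/8$. Then $t_i/s_i\to\infty$, and summing a geometric series gives
\begin{equation}\label{eqn-power}
\int_{s_i}^rL(t)\,dt\leq C\rho(r),\qquad s_i\leq r\leq t_i.
\end{equation}
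Define
$$Z=\{0\}\cup\bigcup_i\big(s_i\Z\cap[t_i/2,t_i]\big),\qquad P=(-1,1)^n,\qquad\Omega=P\setminus(Z\times\R^{n-2}\times\{0\}).$$
This domain is not uniform. Indeed, let $r_i=\sqrt{s_it_i}$. For fixed $a$ and large $i$, a curve of length at most $2ar_i$ joining the points $(3t_i/4,0,\dots,0,\pm r_i)$ crosses $\{x_n=0\}$ at a point where $\delta\leq s_i<r_i/a$.

Let $\|f\|_{\rho,\Omega}\leq1$. By Theorem~\ref{thm2}(ii), the restrictions of $f$ to the upper and lower halves of $P$ have extensions $F^\pm\in\BMO_\rho(\Rn)$. Put $H=F^+-F^-$. Let $Q\subset P$ be a cube of sidelength $r$ which meets $\{x_n=0\}$, and let $J$ be a quarter of its projection on the first axis which is farthest from $0$. Then $\dist(J,0)\geq|J|$. So $J$ meets at most one interval $[t_i/2,t_i]$, and in that case $r\leq4t_i$. Hence $J$ contains a closed interval disjoint from $Z$ of length $r'$, where $r'=r/12$ if there is no such $i$, and $r'=\frac13\min(s_i,r/4)$ otherwise. In both cases $\int_{r'}^rL\leq C\rho(r)$, by \eqref{eqn-power}.

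There is consequently a cube $Q'\subset\Omega\cap3Q$ of sidelength $r'$ centered on $\{x_n=0\}$. Each $F^\pm$ agrees with $f$ on half of $Q'$, so $|H_{Q'}|\leq C\rho(r')$. By \eqref{eqn-doubling}, $\fint_Q|H|\leq C\rho(r)$. As $|f-F^+|\leq|H|$ a.e.\ in $P$, we conclude that $f\in\BMO_\rho(P)$. Since $P$ is uniform, $f$ extends to $\BMO_\rho(\Rn)$. Thus (a) fails.\qed

\section{Proof of Proposition~\ref{prop1}}\label{sec-prop1}
By scaling $u$ we may assume that $K=1/2$. The hypothesis gives separate information on each cube, and we first merge it into a single Carleson family.

\begin{lem}\label{lem-carleson}
There is a family $\cF$ of cubes, taken from $2^n$ dyadic grids, such that for every cube $Q$
\begin{equation}\label{eqn-carleson}
\sum_{R\in\cF,\ \ell(R)\leq\ell(Q),\ 2R\cap Q\neq\emptyset}\sigma_R|R|\leq C\sigma_Q|Q|,
\end{equation}
and such that the function
$$G(x,t):=\sigma(t)+\sum_{R\in\cF,\ x\in R,\ \ell(R)\leq t}\sigma_R$$
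satisfies, for all $x,y\in E$ and $t>0$,
\begin{equation}\label{eqn-G}
\|u(x)-u(y)\|\leq C\Big(G(x,t)+G(y,t)+\frac{\sigma(t)}t|x-y|\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $w_Q=\|u-y_Q\|$ on $E$ and $w_Q=-\infty$ elsewhere. By \eqref{eqn-center}, the open sets $A_j=\{w_Q>(j+1)\sigma_Q/2\}$, $j=0,1,\dots$, satisfy $c_Q(A_j)\leq e^{-j}$. The function $w_Q$ is bounded by the maximum of $\sigma_Q/2$ and finitely many of the functions $(j+2)\sigma_Q/2+\log\one_{A_j}$. So Lemma~\ref{lem-V}(ii) gives
$$e^{V_Q(w_Q)/\sigma_Q}\leq e^{1/2}+\sum_{j\geq0}e^{1-j/2}\leq e^3.$$

We use the standard shifted grids $\{2^j([0,1]^n+l+(-1)^j\alpha):j\in\Z,\ l\in\Z^n\}$, $\alpha\in\{0,\frac13\}^n$. Any two distinct points $x,y$ lie in a cube of one of them of sidelength at most $6|x-y|$. In each grid we select certain cubes $Q$, together with functions $v_Q\geq w_Q$ satisfying $V_Q(v_Q)\leq4\sigma_Q$. We begin with all cubes of one sidelength larger than $6\diam E$, and put $v_Q=w_Q$ for these.

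If $Q$ has been selected, its \emph{successors} are the maximal proper descendants $R$ for which
$$V_R(v_Q)>5\sigma_Q\quad\text{or}\quad\sigma_R\leq\sigma_Q/2.$$
They are selected next. The parent of a successor $R$ satisfies neither inequality, so the recursion for $V$ gives $V_R(v_Q)\leq(n+5)\sigma_Q$. Put
$$v_R=\max\big(v_Q-(n+5)\sigma_Q,\ w_R\big).$$
By Lemma~\ref{lem-V}(ii), $V_R(v_R)\leq\sigma_R\log(1+e^3)\leq4\sigma_R$, so the construction continues. Let $\cF$ consist of all the selected cubes.

By Lemma~\ref{lem-V}(i), the successors of $Q$ satisfying the first inequality have total measure at most $|Q|/e$. The sum of $\sigma_R|R|$ over all successors is therefore at most $\frac12(1+\frac1e)\sigma_Q|Q|\leq\frac34\sigma_Q|Q|$. Iterating, the sum over $Q$ and all its selected descendants is at most $4\sigma_Q|Q|$. The cubes in \eqref{eqn-carleson} lie in $4Q$, and applying this bound to the maximal ones in each grid proves \eqref{eqn-carleson}.

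Let $x,y\in E$ lie in a grid cube $Q'$ of sidelength $r\leq6|x-y|$. Let $Q_0$ be the smallest selected cube among $Q'$ and its ancestors, so that $\sigma_{Q_0}\leq2\sigma(r)$. Follow a chain of successive children from $Q'$ down to $x$, and let $Q_1,Q_2,\dots$ be its selected members strictly below $Q'$. If $R$ belongs to the chain and $Q_N$ is the last of $Q_0,Q_1,\dots$ containing it, then $V_R(v_{Q_N})\leq5\sigma_{Q_N}$. Also $v_{Q_N}\geq w_{Q_0}-(n+5)\sum_{i<N}\sigma_{Q_i}$. Hence
$$\inf_Rw_{Q_0}\leq(n+5)\sum_{i\leq N}\sigma_{Q_i}\leq CG(x,r).$$
Letting $R$ shrink to $x$ gives $\|u(x)-y_{Q_0}\|\leq CG(x,r)$. The same holds for $y$, with the same $Q_0$. Finally, a point lies in at most $4^n$ cubes of $\cF$ of any given sidelength, and $\sigma(s)\leq s\sigma(t)/t$ for $s\geq t$. So $G(\cdot,r)\leq G(\cdot,t)+Cr\sigma(t)/t$, and \eqref{eqn-G} follows.
\end{proof}

By \eqref{eqn-carleson}, $G(\cdot,t)$ is finite almost everywhere. We next approximate $u$ at a single scale.

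\begin{lem}\label{lem-Pt}
For each $t>0$ there is $P_t:\Rn\to Y$ with $\Lip P_t\leq C\sigma(t)/t$ and $\|u-P_t\|\leq CG(\cdot,t)$ on $E$.
\end{lem}

\begin{proof}
Put $r(x)=tG(x,t)/\sigma(t)\geq t$. For $j=0,1,\dots$ in turn, choose a maximal set of points $x\in E$ with $2^jt\leq r(x)<2^{j+1}t$ whose balls $B(x,r(x))$ are disjoint from each other and from those already chosen. Let $E_0$ be the set of all chosen points. By \eqref{eqn-G}, $u$ is $C\sigma(t)/t$-Lipschitz on $E_0$. A Lipschitz map from a subset of $\Rn$ into a Banach space extends to $\Rn$ with its constant multiplied by at most $C(n)$ \cite{JLS}. Let $P_t$ be such an extension of $u|_{E_0}$.

If $x\in E$ and $r(x)<\infty$, maximality gives $x'\in E_0$ with $r(x')\leq2r(x)$ and $|x-x'|\leq3r(x)$. Both $\|u(x)-u(x')\|$ and $\|P_t(x')-P_t(x)\|$ are then at most $CG(x,t)$.
\end{proof}

To pass from one scale to the next we move toward $P_t$, but only by a distance which the Carleson family can pay for. For $a,b\in Y$ and $s\geq0$, let $\Pi(a,b,s)$ be the point of the segment $[a,b]$ at distance $\min(s,\|b-a\|)$ from $a$.

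\begin{lem}\label{lem-move}
For $a,a',b,b',y\in Y$ and $s,s'\geq0$,
\begin{gather*}
\|\Pi(a,b,s)-\Pi(a',b',s')\|\leq3\|a-a'\|+2\|b-b'\|+|s-s'|,\\
\|y-\Pi(a,b,s)\|\leq\max\big(\|y-a\|-s/3,\ 4\|y-b\|\big).
\end{gather*}
\end{lem}

\begin{proof}
The vector $\Pi(a,b,s)-a$ is the radial retraction of $b-a$ onto the ball of radius $s$. This retraction is $2$-Lipschitz in the vector and $1$-Lipschitz in $s$, which gives the first inequality. The second is clear if $s\geq\|b-a\|$ or $\|b-a\|\leq3\|y-b\|$. In the remaining case $\|y-a\|-\|y-b\|\geq\|b-a\|/3$. With $\theta=s/\|b-a\|$, convexity then gives
$$\|y-\Pi(a,b,s)\|\leq(1-\theta)\|y-a\|+\theta\|y-b\|\leq\|y-a\|-s/3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Since $\sigma(0+)>0$, there are scales $t_0=\diam E>t_1>t_2>\cdots$, tending to $0$, for which $\beta_k:=\sigma(t_k)/t_k=6^k\beta_0$. For $R\in\cF$ choose a $2/\ell(R)$-Lipschitz function $\psi_R$ with $\one_R\leq\psi_R\leq\one_{2R}$. Put
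$$b_k=\sigma(t_k)-\sigma(t_{k+1})+\sup\{\sigma_R\psi_R:R\in\cF,\ t_{k+1}<\ell(R)\leq t_k\},$$
where an empty supremum is $0$. The cubes occurring here satisfy $\beta_k\ell(R)\leq\sigma_R\leq6\beta_k\ell(R)$. So the sum of $\sigma_R$ over those containing a given point is at most $C$ times its largest term, and
\begin{equation}\label{eqn-bk}
\Lip b_k\leq12\beta_k,\qquad G(\cdot,t_k)\leq G(\cdot,t_{k+1})+C_1b_k.
\end{equation}
Moreover, by \eqref{eqn-carleson},
\begin{equation}\label{eqn-tail}
\fint_Q\sum_{l\geq k}b_l\leq C\sigma_Q\quad\text{whenever }\ell(Q)\geq t_k.
\end{equation}

Choose $x_0\in E$ with $G(x_0,t_0)\leq2\inf_EG(\cdot,t_0)$, and let $U_0$ be the constant $u(x_0)$. By \eqref{eqn-G} and Lemma~\ref{lem-Pt}, there is $C_2$ such that $\|u-U_0\|\leq C_2G(\cdot,t_0)$ and $4\|u-P_t\|\leq C_2G(\cdot,t)$ on $E$, for all $t$. Define
$$U_{k+1}(x)=\Pi\big(U_k(x),\ P_{t_{k+1}}(x),\ 3C_1C_2b_k(x)\big).$$
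Lemma~\ref{lem-move} and \eqref{eqn-bk} show by induction that
\begin{equation}\label{eqn-invariant}
\|u-U_k\|\leq C_2G(\cdot,t_k)\quad\text{on }E.
\end{equation}
They also give $\Lip U_{k+1}\leq3\Lip U_k+C\beta_k$. Since $\beta_{k+1}=6\beta_k$, it follows that $\Lip U_k\leq C\beta_k$.

We have $\|U_{k+1}-U_k\|\leq Cb_k$, so by \eqref{eqn-tail} the $U_k$ converge a.e.\ and locally in $L^1$ to a function $U_\infty$. Given $Q$, let $k$ be the least index with $t_k\leq\ell(Q)$. Either $k=0$ and $U_k$ is constant, or $\ell(Q)<t_{k-1}$ and $\beta_k\ell(Q)\leq6\sigma_Q$. In both cases $U_k$ varies by at most $C\sigma_Q$ on $Q$. By \eqref{eqn-tail}, the mean oscillation of $U_\infty$ on $Q$ is at most $C\sigma_Q$.

Finally, \eqref{eqn-invariant} gives $\|u-U_\infty\|\leq C_2\sigma(0+)$ a.e.\ on $E$. Since $\sigma(0+)\leq\sigma_Q$ for every $Q$, the function $U$ equal to $u$ on $E$ and to $U_\infty$ elsewhere has the required properties.
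\end{proof}

\section{Proof of Proposition~\ref{prop2}}\label{sec-prop2}
Condition \eqref{eqn-sets} says that large sets are close to each other. We must deduce that most of $E$ is mapped into one set of small diameter. The example of the Hamming cube shows that this needs an assumption on the metric. That planar metrics behave well in this respect is a principle familiar from the theory of metric embeddings; see Rabinovich \cite{Rabinovich}.

We use the following result of J{\o}rgensen and Lang \cite[Theorem 2 and Proposition 1]{JL}, which builds on work of Fujiwara and Papasoglu \cite{FP}. There is an absolute constant $c_*$ such that, for every $s>0$, every geodesic metric space admitting a continuous injection into $\R^2$ is covered by three families of sets of diameter at most $c_*s$, distinct members of one family being at distance at least $s$.

\begin{lem}\label{lem-cover}
Under the hypotheses of Proposition~\ref{prop2}, for every $r>0$ the set $E$ is covered by three finite families of open subsets $A\subset E$ with $\diam u(A)\leq Cr$, such that distinct members of one family are at $k_\rho$-distance greater than $r$.
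\end{lem}

\begin{proof}
If $Y=\R$, take the nonempty preimages in $E$ of the intervals $(2r(i-1),2r(i+1))$, $i\in\Z$, grouped according to $i$ modulo $3$.

Let $n=2$. As $\epsilon\to0$, the metrics $k_{\rho+\epsilon}$ decrease pointwise to $k_\rho$. By Dini's theorem we can fix $\epsilon>0$ with $k_{\rho+\epsilon}\leq k_\rho+r$ on $\overline E\times\overline E$. The length space $(\Omega,k_{\rho+\epsilon})$ has compact closed balls, so it is geodesic. Take the cover above with $s=4r$ and intersect it with $\overline E$. Distinct members of one family are now at $k_\rho$-distance at least $3r$. Replace each set by its open $k_\rho$-neighborhood of radius $r/2$, pass to a finite subcover of $\overline E$, and intersect with $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Fix $Q$. We may assume that $c_Q(E)>0$, since otherwise any $y_Q$ will do. For real $j\geq0$, put $r_j=\kappa(2j+1)\sigma_Q$, and call an open set $A\subset E$ \emph{large} if $c_Q(A)\geq e^{-j}$. By \eqref{eqn-sets}, two large sets are at $k_\rho$-distance at most $r_j$.

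Apply Lemma~\ref{lem-cover} with $r=r_j$, and let $A_1,\dots,A_N$ be one of the three families. If its union is not large, discard the whole family. Otherwise let $i$ be the first index for which $A_1\cup\dots\cup A_i$ is large. Then $\bigcup_{l<i}A_l$ is not large, and by the separation neither is $\bigcup_{l>i}A_l$. Discard these sets, and discard $A_i$ as well unless it is large.

Do this for all three families. Let $N_j$ be the union of the discarded sets and $K_j$ the union of the others. By subadditivity, and since the remaining sets are large,
$$E=K_j\cup N_j,\qquad c_Q(N_j)\leq9e^{-j},\qquad\diam u(K_j)\leq Cr_j.$$

Let $j_0=\log(20/c_Q(E))$. For $j\geq j_0$ we have $c_Q(N_j\cup N_{j_0})<c_Q(E)$, so $K_j$ meets $K_{j_0}$. Choose $y_Q\in u(K_{j_0})$. Then $\|u-y_Q\|\leq Cr_j$ on $K_j$ for $j\geq j_0$, and hence
$$c_Q\big(\{x\in E:\|u(x)-y_Q\|>Cr_j\}\big)\leq20e^{-j}.$$
This also holds for $j<j_0$, where the right-hand side exceeds $c_Q(E)$. Taking $j=3+s/\sigma_Q$, so that $r_j\leq7\kappa(s+\sigma_Q)$, gives \eqref{eqn-center}.
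\end{proof}

\section{Proof of Proposition~\ref{prop3}}\label{sec-prop3}
In this section constants may depend on $\kappa$. For $m\leq t\leq r$ we have $L(t)\leq\min(L(m),\rho(r)/t)$, and therefore
\begin{equation}\label{eqn-log}
\int_m^rL(t)\,dt\leq\rho(r)\Big(1+\log\frac{L(m)}{L(r)}\Big).
\end{equation}

\begin{proof}[Proof of part {\rm(i)}]
By \eqref{eqn-log} it suffices to prove the first inequality. Replacing $r$ by $r/3$, we may assume that $r<\frac12\diam\Omega$. Choose $x,y\in\Omega$ with $|x-z|<r/4$ and $|y-z|>r$, and a curve $\gamma$ from $x$ to $y$ of weighted length at most $k_\rho(x,y)+\rho(r)$. For $j\geq0$, let $\gamma_j$ be the subarc between the first points at which $\gamma$ meets the spheres about $z$ of radii $(1+2^{-j})r/4$ and $(4-2^{-j})r/4$. Then $\gamma_j\subset\gamma_{j+1}\subset B(z,r)$. Write the weighted length of $\gamma_j$ as $W_j\rho(r)$. The sequence $W_j$ is bounded.

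The arc $\gamma_{j+1}$ is obtained from $\gamma_j$ by adding two arcs of Euclidean length at least $2^{-j-3}r$. Each of them contains a point where $L(\delta)\leq2^{j+3}W_{j+1}L(r)$. The subarc between these two points contains $\gamma_j$ and is minimizing up to $\rho(r)$. Applying \eqref{eqn-points} to these points, and using \eqref{eqn-log} and $\int_r^{3r}L\leq2\rho(r)$, we get
$$W_j\leq1+\kappa\big(3+\log(2^{j+3}W_{j+1})\big)\leq\tfrac12W_{j+1}+C(j+1).$$
Iteration gives $W_0\leq C$. On the other hand, $\gamma_0$ has length at least $r/4$ and $\delta\leq h(z,r)$ on it. Hence $L(h(z,r))\leq4W_0L(r)$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
We show that over a fixed number of generations, either the modulus decays or the boundary misses a cube. Let $R$ be a cube of sidelength $r$ and let $N$ be large. Suppose that all descendants of $R$ of generation $N$ meet $\bOmega$. Then $\diam\Omega\geq r/2$, there is $z\in\bOmega$ with $\overline{B(z,r/4)}\subset R$, and $h(z,r/4)\leq\sqrt n\,2^{-N}r$. By part (i), $L(\sqrt n\,2^{-N}r)\leq CL(r)$, so $\rho(2^{-N}r)\leq C2^{-N}\rho(r)$.

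Fix $N=N(n,\kappa)$ so that $C2^{-N}\leq1/2$, and put $q=1-2^{-nN}$. Then, whether or not all the descendants meet $\bOmega$,
$$\sum_{R'}\rho(\ell(R'))|R'|\leq q\,\rho(\ell(R))|R|,$$
where $R'$ runs over the descendants of generation $N$ which meet $\bOmega$.

Iterate this, starting from $3Q$, and put $t_i=2^{-iN}\ell(Q)$. A point $x\in Q$ with $\delta(x)\leq t_i$ lies in $3R'$ for some descendant $R'$ of $3Q$ of generation $iN$ which meets $\bOmega$. Thus
$$\rho(t_i)\,|\{x\in Q:\delta(x)\leq t_i\}|\leq Cq^i\rho(\ell(Q))|Q|.$$
By Fubini's theorem,
$$\int_Q\big(\Psi(x,\ell(Q))-\rho(\ell(Q))\big)dx=\int_0^{\ell(Q)}|\{x\in Q:\delta(x)\leq t\}|\,\rho(t)\frac{dt}t,$$
and the right-hand side is at most $CN\sum_{i\geq0}q^i\,\rho(\ell(Q))|Q|$.
\end{proof}

\section{Concluding remarks}
Planarity was used only in Lemma~\ref{lem-cover}, and the number three of families plays no special role in the proof of Proposition~\ref{prop2}. Theorem~\ref{thm1}(ii) therefore holds in every dimension for domains such that $(\Omega,k_\rho)$ has finite Nagata dimension. For $n\geq3$ and $\sigma\neq\rho$, Theorem~\ref{thm1} decides when every function extends, but we do not have a necessary and sufficient condition for the existence of a linear operator.

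The operator of Theorem~\ref{thm2} is given by an explicit formula and does not depend on the modulus. The planar operator of Theorem~\ref{thm1} depends on both $\rho$ and $\sigma$ and is obtained as a weak limit. We have not determined on which domains a single operator can serve all admissible pairs of moduli.

\end{document}
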